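\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cal}{\mathcal}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ac}{\operatorname{ac}}

\begin{document}
\title{Dependent pairs beyond the dense and tame cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an elementary pair of o-minimal expansions of ordered groups is dependent unless the large model realizes a cut of positive width inside a definable field. For countable pairs no weaker condition on the realized cuts suffices. It follows that all elementary pairs of models of such a theory are dependent exactly when no field is definable on an interval. We also prove that a pair of real closed fields is dependent whenever the small field is maximal for its natural valuation.
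\end{abstract}

\maketitle

\section{Introduction}

A complete theory is {\it dependent} (or {\it NIP}) if the truth value of any formula with parameters is eventually constant along any indiscernible sequence indexed by $\omega$. The notion is due to Shelah; see \cite{guide} for background. O-minimal theories are dependent, but naming an elementary substructure can destroy the property.

\medskip\noindent
G\"unayd\i n and Hieronymi \cite{GH} proved dependence for two kinds of elementary pairs: dense pairs of o-minimal expansions of ordered groups, and tame pairs of o-minimal expansions of real closed fields. The dense case was also treated in \cite{BDO} and generalized in \cite{Box}. Chernikov and Simon \cite[Corollary 2.6]{CS} then showed that an elementary pair of models of a dependent theory is dependent if it is {\it bounded}, meaning that all quantifiers can be restricted to the small model.

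\medskip\noindent
Density and tameness both restrict the cuts of the small model that the large model may realize. Here we find the optimal restriction of this kind. Let $T$ be a complete o-minimal theory in a language $\Cal L$, extending the theory of ordered abelian groups, and let $\Cal N\preceq\Cal M$ be models of $T$. The pair $(\Cal M,N)$ is the expansion of $\Cal M$ by a unary predicate for $N$.

\begin{defn}
(1) An element $a\in M$ is {\it wide} if it lies in the convex hull of $N$ and there is $\varepsilon\in N^{>0}$ with $|a-r|>\varepsilon$ for all $r\in N$.

\smallskip\noindent
(2) A {\it field interval} is an open interval with endpoints in $N\cup\{\pm\infty\}$ that carries an $N$-definable real closed field whose ordering is $<$.
\end{defn}

\noindent Whether $a$ is wide depends only on its cut in $N$. Dense pairs and tame pairs have no wide elements at all.

\begin{thm}\label{main}
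{\rm (1)} If no field interval contains a wide element, then $(\Cal M,N)$ is dependent.

\smallskip\noindent
{\rm (2)} Suppose that some field interval contains a wide element and that $\Cal L$ and $M$ are countable. Then there is a countable $\Cal M'\succeq\Cal M$, realizing the same cuts in $N$ as $\Cal M$, such that $(\Cal M',N)$ defines a copy of the ring $\Z$. In particular $(\Cal M',N)$ is not dependent.
\end{thm}

\noindent Part (1) contains both results of \cite{GH} on elementary pairs. It also covers pairs that are not bounded; see the end of Section \ref{linear}. We deduce that {\it every} elementary pair of models of $T$ is dependent if and only if $T$ is linear (Corollary \ref{theories}). We also determine the countable models over which every pair is dependent (Corollary \ref{models}). Finally, Theorem \ref{separated} gives a large class of dependent pairs of real closed fields that do have wide elements. It includes all pairs whose small field is a Hahn field $\R((\Gamma))$.

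\medskip\noindent
The closest earlier work on arbitrary pairs is that of Baur. He proved that the theory of all pairs of real closed fields is undecidable \cite{Baur1}. He also proved decidability for separated pairs, by way of pairs of divisible ordered abelian groups \cite{Baur2}. It is noted in \cite{CS} that some pair of real closed fields is not dependent. What Theorem \ref{main}(2) adds is that a single wide element is enough, in any o-minimal field, and that no further cut has to be realized. The reduction to a coloured chain in Section \ref{linear} is in the tradition of \cite{Baur2,GS}. Separated bases are used in Section \ref{sep} as they are in \cite{Baur2} and, for stably embedded pairs, in \cite{CHY}.

\medskip\noindent
We do not classify the individual dependent pairs with wide elements; the last remark of the paper shows that this cannot be done in terms of cuts. We also leave open whether Theorem \ref{main}(1) holds without an ambient group.

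\medskip\noindent
{\it Notations, conventions.} Structures are denoted by calligraphic letters and their universes by the corresponding roman letters. Parameters are allowed in definitions unless we say otherwise. A structure is dependent if its theory is. For $\Cal A\models T$ and a subset $Y$ of an elementary extension, $\Cal A\langle Y\rangle$ is the definable closure of $A\cup Y$; it is a model of $T$, by definable choice. For o-minimal structures, independence and rank refer to definable closure.

\section{Collecting the tools}

We first record the published results on which the proofs rest. A binary relation $R$ on a linear order is {\it monotone} if $R(x,y)$, $x'\le x$ and $y\le y'$ imply $R(x',y')$.

\begin{fact}\label{preserve}
(1) (\cite[Section 2]{JS}) Let $D$ be a stably embedded definable set in a dependent structure. Add relations on $D$ so that they form a dependent structure together with the structure induced on $D$. Then the whole expansion is dependent.

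\smallskip\noindent
(2) (\cite[Corollary 2.5]{CS}) Let $\Cal A$ be dependent and $P\subseteq A$. Suppose that the structure induced by $\Cal A$ on $P$ is dependent. Suppose also that every formula of $(\Cal A,P)$ is equivalent to a formula of $\Cal A$ preceded by quantifiers over $P$. Then $(\Cal A,P)$ is dependent.

\smallskip\noindent
(3) (\cite[Section 4]{Simon}) A linear order with any family of unary predicates and monotone relations is dependent.
\end{fact}

\noindent A proper elementary pair $(\Cal M,M_0)$ of o-minimal expansions of real closed fields is {\it tame} if each $a$ in the convex hull of $M_0$ has a standard part $\st(a)\in M_0$, with $|a-\st(a)|<\varepsilon$ for all $\varepsilon\in M_0^{>0}$.

\begin{fact}\label{tame}
Let $\Cal N\preceq\Cal M$ be o-minimal expansions of real closed fields.

\smallskip\noindent
(1) (\cite[Theorem 2.12]{DL}) Let $\Cal M_0$ be maximal among the elementary substructures of $\Cal M$ lying between $N$ and its convex hull. Then $M_0=M$ or $(\Cal M,M_0)$ is tame.

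\smallskip\noindent
(2) (\cite{MS,limit}) A proper pair $(\Cal M,N)$ is tame if and only if all types over $N$ realized in $\Cal M$ are definable. In that case every subset of $N^n$ definable in the pair is definable in $\Cal N$.
\end{fact}

\noindent A {\it partial endomorphism} is a map $\lambda:(-r,r)\to M$, with $0<r\le\infty$, such that $\lambda(x+y)=\lambda(x)+\lambda(y)$ whenever $x,y,x+y\in(-r,r)$. A definable one is continuous, and is zero or strictly monotone. It extends uniquely to a homomorphism on the convex subgroup generated by $(-r,r)$. The theory $T$ is {\it linear} in the sense of \cite{LP} exactly when its models have no field interval \cite{PS}.

\begin{fact}\label{structure}
(\cite{LP,PS} in the linear case; \cite{Ed,Pe,El} otherwise.) Suppose that $M$ itself is not a field interval.

\smallskip\noindent
(1) Field intervals are bounded, and any two are in $N$-definable bijection. They are closed under taking subintervals with endpoints in $N$, images under $N$-definable homeomorphisms, and unions of two that overlap.

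\smallskip\noindent
(2) Every $N$-definable relation on $M$ is definable over $N$ from $<$, $+$, the $N$-definable partial endomorphisms, and the $N$-definable subsets of powers of field intervals.
\end{fact}

\noindent For a field interval $I\subseteq M$, let $\Cal I$ be $I$ equipped with all $N$-definable relations. This is an o-minimal expansion of a real closed field, and $I\cap N$ is the universe of an elementary substructure.

\begin{lem}\label{wide}
An element $a\in I$ is wide in $(\Cal M,N)$ if and only if it is wide in $(\Cal I,I\cap N)$, where distances are measured with the addition of the field.
\end{lem}
\begin{proof}
Suppose that $a$ does not lie between two points of $I\cap N$. Then $a$ is outside the convex hull of $N$ or infinitesimally close to an endpoint of $I$, and it is wide in neither sense. Otherwise $a\in[r_1,r_2]\subseteq I$ with $r_1,r_2\in N$. By o-minimality the identity map of $[r_1,r_2]$ is uniformly continuous from each of the two distances to the other. The moduli can be chosen in $N$, since $\Cal N\preceq\Cal M$. So the two notions agree.
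\end{proof}

\noindent The next lemma is known (see \cite{Tr}), and its proof is short.

\begin{lem}\label{completion}
Let $\Cal N\preceq\Cal M$ be o-minimal expansions of real closed fields. The closure of $N$ in $M$ is an elementary substructure. Moreover $\Cal M$ has an elementary extension $\widehat{\Cal M}$ whose underlying ordered field is the completion of $M$.
\end{lem}
\begin{proof}
An element definable over the closure of $N$ has the form $f(\vec c)$, where $f$ is $N$-definable and $\vec c$ is a tuple from the closure that is independent over $N$. Then $f$ is continuous near $\vec c$, so $f(\vec c)$ lies in the closure.

Take a maximal elementary extension $\widehat{\Cal M}$ in which $M$ is dense. Suppose that it has an unfilled cut whose two sides come arbitrarily close, and let $c$ realize this cut. If some $u\in\widehat{\Cal M}\langle c\rangle$ were above $\widehat M$, then by exchange $c=f(u)$ with $f$ definable over $\widehat M$. Then $c$ would be infinite or infinitesimally close to $\lim_{x\to\infty}f(x)$, which is not the case. So $c$ lies in the closure of $\widehat M$. By the first part $\widehat M$ is dense in $\widehat{\Cal M}\langle c\rangle$, against maximality.
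\end{proof}

\section{The linear case}\label{linear}

In this section $G$ is a divisible ordered abelian group and $H$ is a divisible subgroup. We fix a set $\Lambda$ of homomorphisms from convex subgroups of $G$ into $G$, subject to two conditions.
\begin{itemize}
\item Each $\lambda\in\Lambda$ is zero or is strictly monotone with convex image, and maps $H\cap\dom\lambda$ into $H$.
\item $\Lambda$ contains multiplication on $G$ by each rational. It is closed under sums and compositions, taken on their natural domains, and under inverses of nonzero members.
\end{itemize}
A {\it scale} is a set $S$ of convex subgroups of $G$, containing $0$ and $G$ and closed under unions and intersections, such that:
\begin{itemize}
\item[(S1)] $\dom\lambda\in S$ for all $\lambda\in\Lambda$, and $\lambda(C)\in S$ whenever $C\in S$ and $C\subseteq\dom\lambda$;
\item[(S2)] if $C\subsetneq C'$ are consecutive in $S$, then the image of $H\cap C'$ in $C'/C$ is zero or dense.
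\end{itemize}
The set of all convex subgroups is a scale, because its consecutive quotients are archimedean. Fix a scale $S$, order it by inclusion, and adjoin a least element $-\infty$.

\medskip\noindent
Let $\pi:G\to Q:=G/H$ be the quotient map. The {\it size} $\|x\|$ of a nonzero $x\in G$ is the largest $C\in S$ with $x\notin C$. The size of a nonzero $x\in Q$ is the largest $C\in S$ with $x\notin\pi(C)$. Put $\|0\|=-\infty$. Thus, for $C\neq-\infty$, the elements of size less than $C$ form $C$ in $G$ and $\pi(C)$ in $Q$. Let $S_G,S_H,S_Q$ be the sets of sizes of nonzero elements of $G,H,Q$. For $X\in\{G,Q\}$ and $s\in S_X$ put
$$X_s:=\{x\in X:\|x\|\le s\}/\{x\in X:\|x\|<s\},$$
a nonzero $\Q$-vector space.

\medskip\noindent
Each $s\in S_G$ has an immediate successor $s^+$ in $S$, and $G_s=s^+/s$ is ordered. The map $G_s\to\pi(s^+)/\pi(s)$ is onto, and its kernel is the image of $H\cap s^+$. So for $s\in S_G\setminus S_H$ it identifies $G_s$ with $Q_s$, and we order $Q_s$ accordingly. The other $Q_s$ are left unordered. The {\it sign} $\sg x$ of a nonzero $x\in X$ is the sign of its class in $X_{\|x\|}$ if this space is ordered; in all other cases $\sg x=0$. Put $\ld x:=(\|x\|,\sg x)$. The following properties are immediate from the definitions.
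\begin{itemize}
\item[(a)] In both sorts $\|x+y\|\le\max(\|x\|,\|y\|)$, and $\ld(x+y)=\ld x$ if $\|y\|<\|x\|$. Nonzero rationals preserve size, and $\|\pi x\|\le\|x\|$.
\item[(b)] Each $\lambda$ acts in both sorts on $\{x:\|x\|<\dom\lambda\}$. The actions respect sums, compositions and inverses, and $\pi\lambda x=\lambda\pi x$ for $x\in\dom\lambda$. If $\lambda\ne0$, then $\|\lambda x\|=\lambda(\|x\|)$ and $\sg\lambda x=\pm\sg x$, according as $\lambda$ is increasing or decreasing.
\item[(c)] Let $s\in S_G$. Every element of $Q$ of size at most $s$ has a preimage of size at most $s$. If $s\in S_H$, then the elements of $H$ of size at most $s$ have dense image in $G_s$. If $s\notin S_H$, then $\pi$ induces an isomorphism $G_s\to Q_s$ of ordered groups.
\end{itemize}

\noindent Let $\Cal S$ be the chain $S$ with predicates for $S_G,S_H,S_Q$ and for each $\dom\lambda$, and with the monotone relations ``$s\le\dom\lambda$ and $\lambda(s)\le s'$'' for $\lambda\neq0$. Here $\lambda(-\infty)=-\infty$. By Fact \ref{preserve}(3), $\Cal S$ is dependent. Let $\Cal G$ be the structure with sorts $G,Q,S$ and the following symbols: the group operations, $\pi$, the size maps, predicates for signs, each $\lambda$ on $G$ and on $Q$ (extended by $0$ off its domain), and all $\emptyset$-definable relations of $\Cal S$. Both $H$ and the ordering of $G$ are definable in $\Cal G$. Properties (a)--(c) hold in every model of its theory.

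\begin{thm}\label{linearthm}
The theory of $\Cal G$ has quantifier elimination and is dependent.
\end{thm}

\noindent Let $\Cal G_1,\Cal G_2$ be models of this theory, with $\Cal G_2$ being $|\Cal G_1|^+$-saturated. Let $\sigma$ embed a substructure of $\Cal G_1$ into $\Cal G_2$. On the third sort $\sigma$ is elementary, and no function leads out of that sort. So we may assume that $\sigma$ is defined on all of it. Fix $X\in\{G,Q\}$, let $A$ be the domain of $\sigma$ in the sort $X$, and let $b$ be an element of that sort outside $A$.

\begin{lem}\label{step}
Suppose that $b'$ in $\Cal G_2$ satisfies
\begin{equation}\label{cond}
\ld(b'-\sigma a)=\sigma\ld(b-a)\qquad\text{for all }a\in A.
\end{equation}
The closure of $A\cup\{b\}$ under $+$ and $\Lambda$ consists of elements $a'+\lambda(b-a)$ with $a,a'\in A$ and $b-a\in\dom\lambda$. The map sending such an element to $\sigma a'+\lambda(b'-\sigma a)$ is well defined and preserves $+$, $\Lambda$, sizes and signs.
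\end{lem}
\begin{proof}
Call $a'+\lambda(b-a)$ {\it normal} if $a'=0$ or $\|a'\|>\|\lambda(b-a)\|$. If it is not normal, then $\lambda\neq0$ and $a'\in\dom\lambda^{-1}$, so it equals the normal expression $\lambda\big(b-(a-\lambda^{-1}a')\big)$.

Consider two expressions with $\|b-a_1\|\le\|b-a_2\|$. Then $b-a_1$ and $a_1-a_2$ lie in $\dom\lambda_2$, and
$$\big(a_1'+\lambda_1(b-a_1)\big)+\big(a_2'+\lambda_2(b-a_2)\big)=\big(a_1'+a_2'+\lambda_2(a_1-a_2)\big)+(\lambda_1+\lambda_2)(b-a_1).$$
Next let $y=a'+\lambda(b-a)$ be normal and $\mu\in\Lambda$. The size of $y$ is the larger of the sizes of its two summands. So either $y\notin\dom\mu$ and $\mu y=0$, or both summands lie in $\dom\mu$ and $\mu y=\mu a'+(\mu\lambda)(b-a)$.

By induction, the value at $b$ of any term over $A$ built from $+$ and $\Lambda$ has a normal expression. Every case distinction above involves only sizes of elements of $A$ and of $b-A$. By \eqref{cond}, the corresponding term at $b'$ therefore has the corresponding normal expression. Size and sign can be read off a normal expression by (a) and (b), so they are preserved. In particular the one term vanishes if and only if the other does.
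\end{proof}

\begin{proof}[Proof of Theorem \ref{linearthm}]
For quantifier elimination it suffices to extend $\sigma$ to $\Cal G_1$. We first show that \eqref{cond} is finitely satisfiable. Let $F\subseteq A$ be finite and nonempty, and choose $a_0\in F$ with $s:=\|b-a_0\|$ minimal. After a translation, $a_0=0$. If $\|b-a\|>s$, then by (a) the condition for $a$ follows from the condition for $a_0$. So we may assume that $\|b-a\|=s$, and hence $\|a\|\le s$, for all $a\in F$.

We look for $b'$ of size at most $\sigma s$. If $X_s$ is unordered, its class in $X_{\sigma s}$ only has to avoid finitely many points. If $X_s$ is ordered, its class has to lie in a certain open interval $J$, determined by the classes of the $\sigma a$. This interval is nonempty, because $\sigma$ preserves the order of these classes and $X_{\sigma s}$ is nonzero and divisible. In both cases $b'$ exists.

By saturation and Lemma \ref{step} we can now extend $\sigma$ to the whole sort $Q$. For $X=G$ we require in addition that $\pi b'=\sigma\pi b$; by (b) the extension then commutes with $\pi$. Keep $F,s,J$ as above. By (c), $\sigma\pi b$ has a preimage $x$ of size at most $\sigma s$. If $s\in S_H$, we can add an element of $H$ to $x$ so that its class falls in $J$. If $s\notin S_H$, then for $a\in F$ we have $\ld\pi(b-a)=\ld(b-a)$, and so
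$$\ld\pi(x-\sigma a)=\sigma\ld\pi(b-a)=\sigma\ld(b-a).$$
By (c) the left side equals $\ld(x-\sigma a)$, and $b'=x$ works. This proves quantifier elimination.

\medskip\noindent
For dependence, let $(\vec a_i)_{i\le\omega}$ be indiscernible and let $\vec b$ be any tuple. ``Eventually'' means for all large finite $i$. Let $\tau$ be a term of sort $G$ or $Q$.

\smallskip\noindent
{\bf Claim 1.} Eventually $\tau(\vec a_i,\vec b)=c_i+e$, where $e$ is fixed and $c_i=\rho(\vec a_i,\vec a_0,\dots,\vec a_m)$ for some $m$ and some term $\rho$.

\smallskip\noindent
We use induction on $\tau$. Only the application of some $\mu\in\Lambda$ needs an argument. If $c_i+e\in\dom\mu$ for at most one $i>m$, then $\mu(c_i+e)$ is eventually $0$. Otherwise one difference $c_i-c_j$ with $m<i<j$ lies in $\dom\mu$, and by indiscernibility all of them do. Then $\mu(c_i+e)=\mu(c_i-c_{m+1})+\mu(c_{m+1}+e)$ for all $i>m$.

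\smallskip\noindent
{\bf Claim 2.} The sequence $\ld(c_i+e)$ is eventually constant, or eventually equal to $\ld(c_i-c_l)$ for a fixed $l\in\{m+1,\omega\}$.

\smallskip\noindent
Compare $\|c_i-c_j\|$ with $\|c_j-c_k\|$ for $m<i<j<k$. If the first is larger, then $\|c_i-c_\omega\|$ is strictly decreasing, and we put $l=\omega$. If the second is larger, then $\|c_i-c_{m+1}\|$ is strictly increasing, and we put $l=m+1$. In either case one fixed summand of $(c_i-c_l)+(c_l+e)$ eventually has strictly larger size than the other, and (a) applies.

In the remaining case all differences have the same size $s$, and we may assume that $s\ne-\infty$. If some $c_i+e$ has size greater than $s$, then $\ld(c_i+e)$ is constant. Otherwise the $c_i+e$ have distinct classes in $X_s$, which form a monotone sequence if $X_s$ is ordered. Again $\ld(c_i+e)$ is eventually constant.

\smallskip
For every $m$, a tail of $(\vec a_i)_{i<\omega}$ is indiscernible over $\vec a_0,\dots,\vec a_{m+1},\vec a_\omega$. By the claims, the sign and the vanishing of each term are therefore eventually constant. Take finitely many terms of sort $S$ evaluated at $(\vec a_i,\vec b)$. Eventually their values split into a constant tuple and a tuple that runs through an indiscernible sequence. Since $\Cal S$ is dependent, any formula of $\Cal S$ in these values has an eventually constant truth value. So all atomic formulas are dependent, and hence all formulas are.
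\end{proof}

\begin{remark}
In particular, every divisible ordered abelian group with a divisible subgroup is dependent. Such a pair need not be bounded. Let $M=\bigoplus_{\alpha<\omega^2}\R$ and $N=\bigoplus_{\alpha<\omega^2}\Q$, ordered by the last nonzero coordinate. As $x$ ranges over $M\setminus N$, the set $\{y:|y|<|x-r|\text{ for all }r\in N\}$ ranges over the subgroups $\bigoplus_{\beta<\alpha}\R$ with $\alpha<\omega^2$. So the pair defines the set of elements of $N$ whose last nonzero coordinate is indexed by a limit ordinal. This set has infinitely many convex components. By \cite{BP}, a bounded formula defines in $N$ a finite union of convex sets.
\end{remark}

\section{Pairs without wide elements}

We begin with expansions of fields.

\begin{prop}\label{fieldcase}
Let $\Cal N\preceq\Cal M$ be o-minimal expansions of real closed fields. If $M$ has no wide element, then $(\Cal M,N)$ is dependent.
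\end{prop}
\begin{proof}
Take $\Cal M_0$ as in Fact \ref{tame}(1). Since $N$ is cofinal in $M_0$ and no element is wide, $N$ is dense in $M_0$. Each of $(\Cal M,M_0)$ and $(\Cal M_0,N)$ is thus trivial, tame or dense, so both are dependent by \cite{GH}. Now apply Facts \ref{tame}(2) and \ref{preserve}(1) with $D=M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $M$ is a field interval, use Lemma \ref{wide} and Proposition \ref{fieldcase}. Suppose it is not. Let $V$ be the union of $\{0\}$ and all field intervals of the form $(-e,e)$. By Fact \ref{structure}(1) it is a convex subgroup.

Consider the $N$-definable partial endomorphisms whose domain is not a field interval. Let $\Lambda$ consist of their extensions to convex subgroups. By Fact \ref{structure}(1), $G=M$, $H=N$ and $\Lambda$ satisfy the assumptions of Section \ref{linear}. Every domain contains $V$, and every nonzero $\lambda\in\Lambda$ maps $V$ onto $V$.

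If $V=0$, take the scale of all convex subgroups. By Fact \ref{structure}(2) the pair is definable in $\Cal G$, and we are done by Theorem \ref{linearthm}.

\medskip\noindent
Suppose that $V\neq0$. Put $\mm:=\{x\in M:|x|<\varepsilon\text{ for all }\varepsilon\in N^{>0}\}$, and let $S$ consist of $0$, $\mm$ and all convex subgroups containing $V$. Nonzero members of $\Lambda$ map $N\cap V$ onto itself, and hence $\mm$ onto $\mm$; this gives (S1). We have $N\cap\mm=0$. Since $V$ contains no wide element, $N\cap V$ has dense image in $V/\mm$. This gives (S2), so $S$ is a scale and $\Cal G$ is dependent.

A given formula of the pair involves finitely many relations of $\Cal M$. By Fact \ref{structure}, there is a field interval $D=(-e,e)$ such that these relations are definable in the expansion of $\Cal G$ by all $N$-definable relations on $D$. By Lemma \ref{wide} and Proposition \ref{fieldcase}, the pair $(\Cal D,D\cap N)$ is dependent. Name $e$ in $\Cal G$. By Fact \ref{preserve}(1), it is enough to prove the following.

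\smallskip\noindent
{\bf Claim.} The set $D$ is stably embedded in $\Cal G$, and every $\emptyset$-definable subset of $D^n$ is definable in $(\Cal D,D\cap N)$.

\smallskip\noindent
The groups $V$ and $\mm$ are definable in $\Cal G$. We use the same letters for $V,\mm,N,D$ in an arbitrary elementary extension. All domains contain $V$, and $V$ is closed under $\Lambda$. By induction, a term of sort $G$ or $Q$ with parameters therefore agrees on $V^n$ with $f(\vec x)+c$ or with $\pi f(\vec x)+c$. Here $f(\vec x)=\sum_i\lambda_ix_i$, and $c$ is the value of the term at $0$.

If $\|c\|\ge V$, the size and sign of the term are constant on $V^n$. Otherwise $c$ lies in $V$ or in $\pi(V)$, and the size takes only the values $-\infty,0,\mm$. By quantifier elimination, every definable subset of $D^n$ is thus a boolean combination of sets
\begin{equation}\label{basic}
\{\vec x\in D^n:f(\vec x)+c\in Y\},
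\end{equation}
where $c\in V$ and $Y$ is one of $V^{>0}$, $\{0\}$, $\mm$, $N$, $N+\mm$, $N+\mm^{>0}$.

Suppose that the set \eqref{basic} is neither empty nor all of $D^n$. For the first three choices of $Y$ there is $\vec x_0\in D^n$ with $f(\vec x_0)+c\in\mm$; for $Y=V^{>0}$ this holds because $f(D^n)$ is convex. For the last three choices there is $\vec x_0\in D^n$ with $f(\vec x_0)+c\in N+\mm$, and $c$ matters only modulo $N$. In all cases $c$ can be replaced by $y-f(\vec x_0)$ with $y\in\mm\subseteq D$. So $D$ is stably embedded.

Now return to $\Cal G$ itself. For a $\emptyset$-definable set we may take $c\in N\cap V$. Choose a field interval $D'=(-2e',2e')$ with $f(D^n)+c\subseteq(-e',e')$. Each $Y\cap(-e',e')$ is definable from the restrictions of $<$, $+$ and $N$ to $D'$. An $N$-definable bijection $D'\to D$ carries these restrictions, and the map $\vec x\mapsto f(\vec x)+c$, to relations definable in $(\Cal D,D\cap N)$. This proves the claim.
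\end{proof}

\section{Wide elements}

We write $\widehat K$ for the completion of an ordered field $K$. The partial derivatives used below are standard examples of $T$-derivations in the sense of \cite{FK}.

\begin{prop}\label{coding}
Let $\Cal N\preceq\Cal M$ be o-minimal expansions of real closed fields, with $N$ cofinal in $M$, and let $t\in M$ be wide. Suppose that $|\widehat N|>\kappa:=|M|+|\Cal L|$. For every $X\subseteq N$ there is $\Cal M'\succeq\Cal M$ of cardinality at most $\kappa$ such that:
\begin{itemize}
\item $M$ is dense in $M'$, and $M'$ realizes the same cuts in $N$ as $M$;
\item $X$ is definable in the pair of ordered fields $(M',N)$.
\end{itemize}
\end{prop}
\begin{proof}
We work in $\widehat{\Cal M}$. The closure of $N$ there is $\widehat N$, and it is an elementary substructure by Lemma \ref{completion}. Since $t$ is wide, there is $\eta\in N^{>0}$ with $|t-r|\ge\eta$ for all $r\in\widehat N$. Hence
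\begin{equation}\label{gap}
|y+xt|\ge\eta|x|\qquad\text{for all }x,y\in\widehat N.
\end{equation}
Put $u_\infty:=t$, and $u_r:=1/(t-r)$ for $r\in N$. As $t$ is transcendental over $\widehat N$, these elements together with $1$ are linearly independent over $\widehat N$.

\medskip\noindent
Choose $\Cal N\preceq\Cal N_1\preceq\widehat{\Cal N}$ with $|N_1|\le\kappa$ such that every finite tuple from $M$ has the same rank over $N_1$ as over $\widehat N$. Let $B$ be a basis of $\widehat N$ over $N_1$. Then $|B|>\kappa$, and by symmetry $B$ is independent over $\Cal P:=\Cal M\langle N_1\rangle$.

Each $y\in\Cal P\langle B\rangle$ is $f(\vec b)$ for a tuple $\vec b$ of distinct elements of $B$ and a $P$-definable function $f$, which is $C^1$ near $\vec b$. For $b\in B$ let $\partial_by$ be the partial derivative of $f$ at $\vec b$ in the coordinate $b$; it is $0$ if $b$ does not occur in $\vec b$. This is well defined, since $P$-definable functions that agree at $\vec b$ agree near $\vec b$. Each $\partial_b$ is a derivation that vanishes on $P$ and maps $\widehat N$ into itself. An element of $\widehat N$ killed by all $\partial_b$ lies in $N_1$, since the corresponding $N_1$-definable function is constant near $\vec b$.

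\medskip\noindent
Let $X^+:=X\cup\{\infty\}$. Pick distinct elements $c$ and $c_s$ ($s\in X^+$) of $B$, and put
$$z_s:=c_s+cu_s,\qquad \Cal M':=\Cal M\langle z_s:s\in X^+\rangle,\qquad \delta:=\partial_c-\sum_{s\in X^+}u_s\partial_{c_s}.$$
The sum is finite on each element. The $z_s$ are independent over $P$, and $\delta z_s=0$. By the chain rule $\delta$ vanishes on $M'$. So does $\partial_b$ for every $b\in B$ other than $c$ and the $c_s$.

We claim that $r\in N$ belongs to $X$ if and only if there is $w\in M'$ such that
\begin{equation}\label{formula}
\forall\varepsilon>0\ \exists x,y,y'\in N\ \big(|z_\infty-y-xt|<\varepsilon\ \wedge\ |w-y'-xu_r|<\varepsilon\big).
\end{equation}
If $r\in X$, take $w=z_r$ and approximate $c,c_\infty,c_r$ by elements of $N$. Conversely, suppose that $w$ satisfies \eqref{formula}. By \eqref{gap}, the first inequality gives $|c-x|<\varepsilon/\eta$. The second then gives $|w-cu_r-y'|<\varepsilon+|u_r|\varepsilon/\eta$. So $d:=w-cu_r$ lies in $\widehat N$, and
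$$0=\delta w=u_r+\partial_cd-\sum_{s\in X^+}u_s\,\partial_{c_s}d.$$
The derivatives of $d$ lie in $\widehat N$, so linear independence forces $r\in X$.

\medskip\noindent
It remains to compare cuts. Since $M'\subseteq\widehat M$, $M$ is dense in $M'$. Let $y\in M'$. If $y\notin\widehat N$, some interval around $y$ misses $N$, and any point of $M$ in that interval has the same cut as $y$. If $y\in\widehat N$, then $\delta y=0$ and linear independence give $\partial_cy=\partial_{c_s}y=0$ for all $s$. So all $\partial_by$ vanish, and $y\in N_1\subseteq P$. Since the $z_s$ are independent over $P$, exchange gives $M'\cap P=M$. Thus $y\in M$.
\end{proof}

\noindent We now return to an arbitrary $T$ as in the Introduction.

\begin{thm}\label{converse}
Let $I$ be a bounded field interval containing a wide element, and suppose that the completion of the field $I\cap N$ has cardinality greater than $\kappa:=|M|+|\Cal L|$. For every $X\subseteq I\cap N$ there is $\Cal M'\succeq\Cal M$ of cardinality at most $\kappa$, realizing the same cuts in $N$ as $\Cal M$, such that $X$ is definable in $(\Cal M',N)$.
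\end{thm}
\begin{proof}
Apply Fact \ref{tame}(1) to $(\Cal I,I\cap N)$ to obtain $\Cal I_0\preceq\Cal I$. By Lemma \ref{wide}, the standard part in $I_0$ of the given element is wide. Proposition \ref{coding}, applied to $(\Cal I_0,I\cap N)$ and $X$, gives an extension $\Cal I_0'\succeq\Cal I_0$.

If $I_0=I$, put $\Cal I':=\Cal I_0'$. Otherwise the type of $I$ over $I_0$ is definable, by Fact \ref{tame}(2). Let $I$ realize its definable extension to $I_0'$, and let $\Cal I'$ be generated by $I$ and $I_0'$. Then $(\Cal I',I_0')$ is tame.

In both cases $I'$ realizes no new cut in $I\cap N$. This is clear in the first case. In the second, $I$ has an element above $I\cap N$, so it realizes the cuts at $\pm\infty$ and the cuts adjacent to points of $I\cap N$. Any element of $I'$ in none of these cuts has the same cut as its standard part in $I_0'$.

\medskip\noindent
Embed $\Cal I'$ over $I$ into the corresponding interval of a saturated extension of $\Cal M$, and put $\Cal M':=\Cal M\langle I'\rangle$. Intervals in an o-minimal structure are stably embedded \cite[Section 2]{PS}, so the interpretation of $I$ in $\Cal M'$ is exactly $I'$. The convex hull of $I\cap N$ in the field $I'$ is a valuation ring definable in $(\Cal M',N)$. Its residue field, with the image of $I\cap N$, is isomorphic to the pair of ordered fields $(I_0',I\cap N)$. Hence $X$ is definable in $(\Cal M',N)$.

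\medskip\noindent
Suppose that $y\in M'$ realizes a cut in $N$ that is not realized in $M$. Write $y=f(\vec z)$ with $f$ definable over $M$ and $\vec z\in(I')^k$. The image of $f$ on $I^k$ contains an interval with endpoints in $M\cup\{\pm\infty\}$ whose interpretation in $\Cal M'$ contains $y$. The endpoints do not realize the cut of $y$. So we can shrink it to such an interval $J$ with endpoints in $N\cup\{\pm\infty\}$.

Since $\Cal N\preceq\Cal M$, some $N$-definable function maps a subset of $I^k$ onto $J$. By definable choice there is an $N$-definable injection $h:J\to I^k$. Some coordinate $y_1\in I'$ of $h(y)$ is not in $N$, and by exchange $y\in\Cal N\langle y_1\rangle$. The type of $y_1$ over $N$ is realized in $I$, so the type of $y$ over $N$ is realized in $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The wide element lies between two points of $N$ in its field interval, so it lies in a bounded field interval $I$. The completion of a countable ordered field is uncountable. Apply Theorem \ref{converse}, taking for $X$ the integers of the field $I$.
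\end{proof}

\begin{cor}\label{theories}
Every elementary pair of models of $T$ is dependent if and only if $T$ is linear.
\end{cor}
\begin{proof}
One direction is Theorem \ref{main}(1). Suppose that $T$ is not linear, and let $\kappa\ge|\Cal L|$ be a cardinal of cofinality $\omega$. Take a model $\Cal N_0$ of size $\kappa$ with a bounded field interval $I$ of size $\kappa$. Build an elementary chain $\Cal N_0\preceq\Cal N_1\preceq\cdots$ of models of size $\kappa$, where the field $I(N_{i+1})$ has a positive element $\varepsilon_i$ below all positive elements of $I(N_i)$. Let $\Cal N$ be the union.

The series $\sum_i a_i\varepsilon_i$ with $a_i\in I(N_0)$ have distinct limits in the completion of $I(N)$. So this completion has size at least $\kappa^{\aleph_0}>\kappa$. Let $\Cal M$ be generated over $N$ by an element lying above the integers of the field $I(N)$ and below its positive infinite elements. This element is wide, and Theorem \ref{converse} gives a pair that defines a copy of $\Z$.
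\end{proof}

\begin{cor}\label{models}
Let $\Cal L$ and $N$ be countable. Then $(\Cal M,N)$ is dependent for every $\Cal M\succeq\Cal N$ if and only if the fields on the field intervals of $\Cal N$ are archimedean.
\end{cor}
\begin{proof}
No element is wide over an archimedean field. Over a non-archimedean field, an element just above the integers is wide. Now use Lemma \ref{wide} and Theorem \ref{main}.
\end{proof}

\section{Separated pairs}\label{sep}

Let $k\subseteq K$ be real closed fields, and let $v$ be a valuation on $K$ with convex valuation ring. Let $R_0\subseteq R$ be the residue fields and $\Gamma_0\subseteq\Gamma$ the value groups. Call nonzero elements $b_1,\dots,b_n\in K$ {\it $v$-independent} if $v(\sum_i c_ib_i)=\min_i v(c_ib_i)$ for all $c_1,\dots,c_n\in k$. The pair is {\it separated} if every finite-dimensional $k$-subspace of $K$ has a $v$-independent basis. This is a first-order property.

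\begin{thm}\label{separated}
If the pair is separated, then $(K,k,v)$ is dependent if and only if $(R,R_0)$ is dependent.
\end{thm}
\begin{proof}
The residue pair is interpretable in $(K,k,v)$, which gives one direction. Assume that $(R,R_0)$ is dependent. The pair $(\Gamma,\Gamma_0)$ is dependent by Theorem \ref{linearthm}.

The groups $k^{>0}\subseteq K^{>0}$ are divisible, so $v$ has a section on $\Gamma$ that maps $\Gamma_0$ into $k$. It gives an angular component map $\ac:K\to R$ that restricts to one on $k$. Let $\Cal K$ be the structure with sorts $K$, $(R,R_0)$ and $(\Gamma,\Gamma_0)$ and the maps $v,\ac$. It has no predicate for $k$. Let $\Cal P$ be its substructure with sorts $k,R,\Gamma$.

We use two theorems on henselian fields of residue characteristic $0$ with an angular component. Quantifiers over the valued field can be eliminated \cite{Pas}. The valued field is dependent if its residue field and value group are (Delon; see \cite[Appendix A]{guide}). Together with Fact \ref{preserve}(1), these show that $\Cal K$ is dependent.

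Both $\Cal K$ and $\Cal P$ eliminate field quantifiers. Indeed, in a formula $\exists x\,\psi$ where $\psi$ has no field quantifiers, replace the values and angular components of the polynomials in $\psi$ by new variables. Then apply Pas's theorem, in $K$ or in $k$, to the statement that some $x$ gives these variables their prescribed values. It follows that the definable sets of $\Cal P$ are traces of definable sets of $\Cal K$. So $\Cal P$ is dependent, and it defines all the structure that $\Cal K$ induces on it.

By Fact \ref{preserve}(2), it remains to show that every formula of $(\Cal K,k)$ is equivalent to a boolean combination of formulas
\begin{equation}\label{bounded}
\exists\vec y\in k\ \varphi(\vec x,\vec y),\qquad\varphi\text{ a formula of }\Cal K.
\end{equation}
We may assume that $(\Cal K,k)$ is $\aleph_1$-saturated.

\medskip\noindent
Nonzero elements $b_i$ are $v$-independent exactly when, for each coset of $\Gamma_0$, the $\ac(b_i)$ with $v(b_i)$ in that coset are linearly independent over $R_0$. So $v$-independence is definable in $\Cal K$.

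Let $A_0\subseteq A\subseteq K$ be countable fields with $A_0\subseteq k$. Call $(A,A_0)$ {\it special} if every finite subset of $A$ lies in the $A_0$-span of a $v$-independent tuple from $A$. In that case $A\cap k=A_0$, as one sees by expanding $1$ and an element of $A\cap k$ in the same tuple.

Consider the maps $\sigma$ that are elementary in $\Cal K$ and are defined on a set $A\cup E$, where $(A,A_0)$ is special, $\sigma A_0\subseteq k$, and $E\subseteq R\cup\Gamma$ is countable and contains $v(A^\times)\cup\ac(A)$. For such a map $(\sigma A,\sigma A_0)$ is special too. So these maps preserve the predicate $k$, and they are closed under inverses. We show that they form a back-and-forth system. Elements of $R\cup\Gamma$ can be added to $E$ by saturation.

\smallskip\noindent
{\it Adding $c\in k$.} The restriction of $\sigma$ to $A_0\cup E$ is elementary in $\Cal P$. Extend it elementarily in $\Cal P$ to $A_0(c)$ and to the values and angular components of this field, sending $c$ to $c'\in k$. Write a polynomial $p$ over $A$ as $\sum_i p_ib_i$, where the $p_i$ are polynomials over $A_0$ and the $b_i\in A$ are $v$-independent. Then
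$$v(p(c))=\min_i\big(v(p_i(c))+v(b_i)\big),\qquad \ac(p(c))=\sum_i\ac(p_i(c))\ac(b_i),$$
where the sum is over the indices attaining the minimum. The same formulas hold for $\sigma p$ and $c'$. So $c\mapsto c'$ extends $\sigma$ to a map on $A(c)$ that is elementary in $\Cal K$. The pair $(A(c),A_0(c))$ is special, because $v$-independence is preserved under division by a common denominator.

\smallskip\noindent
{\it Adding $b\in K$.} For each finite $F\subseteq A[b]$, choose a $v$-independent basis of the $k$-span of $F$. Choose also coefficients in $k$ that express this basis in terms of $F$, and $F$ in terms of this basis. Let $B_0$ be the countable field generated over $A_0$ by all these coefficients, and put $B:=A(B_0,b)$. Clearing denominators shows that $(B,B_0)$ is special. Use the previous step countably many times to extend $\sigma$ to $(A(B_0),B_0)$. Then extend it to $B$, with its values and angular components, by any map that is elementary in $\Cal K$. The result belongs to the system.

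\smallskip
Thus all maps in the system are elementary in $(\Cal K,k)$. Suppose that $\vec a$ and $\vec a'$ satisfy the same formulas \eqref{bounded}. As in the last step, there is a countable field $B_0\subseteq k$ that forms a special pair with the field generated by $B_0$ and the field coordinates of $\vec a$. By saturation, $\vec a\mapsto\vec a'$ extends to a map that is elementary in $\Cal K$ and sends $B_0$ into $k$. This map extends to a member of the system, so $\vec a$ and $\vec a'$ have the same type in $(\Cal K,k)$. Compactness finishes the proof.
\end{proof}

\noindent The {\it natural valuation} of an ordered field is the one whose ring is the convex hull of $\Z$. A valued field is {\it maximal} if it has no proper immediate extension.

\begin{cor}\label{maximal}
Let $k$ be a real closed field that is maximal for its natural valuation, for instance $\R((\Gamma_0))$ with $\Gamma_0$ divisible. Then $(K,k)$ is dependent for every real closed field $K\supseteq k$.
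\end{cor}
\begin{proof}
Give $K$ its natural valuation. Every valued field extension of a maximal field is separated \cite{Baur2}. The residue fields are archimedean, so they form a dense or trivial pair, which is dependent by \cite{GH}. Apply Theorem \ref{separated}.
\end{proof}

\begin{remark}
The pair $\big(\R((\R)),\R((\Q))\big)$ has wide elements. So Corollary \ref{maximal} shows that the countability assumption cannot simply be dropped from Theorem \ref{main}(2) or from Corollary \ref{models}. A countable elementary substructure of this pair is dependent and still has a wide element. By Theorem \ref{main}(2), some pair with the same small field and the same realized cuts is not dependent. Hence, once a wide element is present in a field, the realized cuts no longer decide dependence.
\end{remark}

\end{document}
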